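\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\hati}[1]{\widehat{\widetilde{#1}}}
\newcommand{\haha}[1]{\widehat{\widehat{#1}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adj}{adj}
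\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title{Singularities of integrable lattice equations\\ and the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirota's discrete KdV equation has singularities of infinite extent: diagonal lines of poles, and horizontal strips called taishi. Um, Ramani, Grammaticos, Willox and Satsuma inferred from examples that a diagonal acts on the weights of the taishi by a simple rule, later recognized as a box-ball automaton. The same rule has been observed for four other lattice equations, and explaining it has remained an open problem. We prove the rule for all five equations, for generic data with any number of taishi and diagonals of any weights, and we extend it to the equations of type Q of Adler, Bobenko and Suris. All cases follow from one theorem on M\"obius transformations of continued fractions over a valued field, which identifies the automaton with a rescaling of the elementary divisors of Toeplitz matrices. For the KdV equation we also give an explicit expression for the order of the solution at every lattice site. It shows that each taishi displaces the diagonals by two steps and leaves their weights unchanged.
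\end{abstract}

\textbf{Keywords:} discrete integrable systems, discrete KdV equation, singularities, taishi, box-ball system, continued fractions.

\textbf{MSC classes:} 39A36, 37K10, 37B15, 30B70.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The discrete KdV equation, due to Hirota \cite{Hir}, is the relation
\begin{equation}\label{eq:kdv}
x_{m+1,n+1}-x_{m,n}=\frac1{x_{m+1,n}}-\frac1{x_{m,n+1}} .
\end{equation}
It is the equation on which singularity confinement was first observed \cite{GRP}. Its singularities of infinite extent were studied much later \cite{UWGR,URGWS}, and two kinds concern us here. A pole of $x$ propagates along a \emph{diagonal} $m-n=\text{const}$. The relation $x_{m,n}x_{m,n+1}=1$ propagates along a horizontal strip, and an isolated strip of this kind, or an isolated pair of adjacent ones, is called a \emph{taishi}. Both kinds have multiplicities. If the solution depends on a small parameter $\eps$, a diagonal has \emph{weight} $q$ when $x$ is of order $\eps^{-q}$ on it, and the $n$-th strip has \emph{weight} $A_n$ when $x_{m,n}x_{m,n+1}-1$ is of order $\eps^{A_n}$.

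When a diagonal crosses a family of taishi, the strips move, split and merge. Um, Ramani, Grammaticos, Willox and Satsuma \cite{URGWS} computed many such collisions and summarized them in the following rule. Put $A_n$ balls in the $n$-th box of a column. A carrier with room for one ball travels upwards. If it is empty and finds a non-empty box, it takes a ball, and if it is full, it drops its ball. This defines a map $T$ on sequences $A=(A_n)_{n\ge0}$:
\begin{equation}\label{eq:bbs}
F_0=0,\qquad F_{n+1}=\min(A_n,1-F_n),\qquad (TA)_n=A_n+F_n-F_{n+1}.
\end{equation}
The rule states that a diagonal of weight $q$ transforms $A$ into $T^{2q}A$. Grammaticos, Tamizhmani and Willox \cite{GTW} found the same rule for a modified KdV equation, and recognized $T$ as a box-ball system \cite{TS,TM}. Recently, Willox, Grammaticos, Ramani and Tamizhmani \cite{WGRT} found it for three more equations. In all these works the rule is inferred from examples. A rigorous explanation is hoped for in \cite{GTW}, and \cite{WGRT} ends with the problem of explaining why the rule emerges and why it is universal.

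In this paper we solve this problem. We prescribe initial data on the two half-axes of $\N^2$, where $\N=\{0,1,\dots\}$, so that the taishi enter from the left and the diagonals from below. As usual in singularity analysis the data are \emph{generic}: their orders in $\eps$ are prescribed and their leading coefficients are free, see Definition~\ref{def:generic}. To illustrate, here is our result for the KdV equation, which is part of Theorem~\ref{thm:kdv} below. We write $\val$ for the order in $\eps$.

\begin{theorem}\label{thm:intro}
Let $x$ be a solution of \eqref{eq:kdv} with generic initial data such that
\[
\val(x_{0,n}x_{0,n+1}-1)=A_n\ge 0,\qquad \val x_{m,0}=-q_m .
\]
Suppose that $q_m=0$ for $m=0$ and for large $m$, and that $q_m+q_{m+1}\ge0$ for all $m$.
\begin{enumerate}
\item For every $n$ and all large $m$, we have $\val(x_{m,n}x_{m,n+1}-1)=(T^SA)_n$, where $S=2\sum_mq_m$.
\item Suppose that $A$ has finite support, and let $\nu$ be the number of balls moved when $T$ is applied to $A$. Then for all large $n$ and every $m$, we have $\val x_{m,n}=-q_{m-n+2\nu}$, where $q_j=0$ for $j<0$.
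\end{enumerate}
\end{theorem}

For example, a diagonal of weight $1$ turns the weights $(1,0,6,0,0)$ into $(0,0,6,0,1)$, so the light taishi overtakes the heavy one. Negative values of $q_m$ describe lines of zeros between lines of poles, and the inequality $q_m+q_{m+1}\ge0$ is the stability condition found in \cite{GTW}. If the taishi are isolated from each other, then $\nu$ is their number. The second statement is read off from an explicit expression for $\val x_{m,n}$ at every site, including the collision region, see Theorem~\ref{thm:explicit}.

We next turn to universality. The matrices of a Lax pair along a column degenerate at one value of the spectral parameter. Near this value they define a formal continued fraction, and the weights of the strips are invariants of this continued fraction. Moving to the right transforms it by a M\"obius transformation. Our main result, Theorem~\ref{thm:main}, says that a M\"obius transformation whose determinant has order $S$ acts on the weights as $T^S$. No lattice equation appears in its statement. For each equation it then remains to exhibit the Lax matrices, to compute $S$, and to check that the columns far to the right are regular. Table~\ref{tab} lists the outcome. Here and in the sequel, a tilde denotes the shift $m\mapsto m+1$ and a hat the shift $n\mapsto n+1$.

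\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Equation & Taishi & Diagonal & Steps & Theorem & Observed in\\ \hline
Hirota KdV & $x\ha x=1$ & $x=\infty$ & $2q$ & \ref{thm:kdv} & \cite{URGWS}\\ \hline
Levi--Yamilov KdV & $u+\ha u=0$ & $u=1$ & $q$ & \ref{thm:ly} & \cite{WGRT}\\ \hline
Levi--Yamilov mKdV & $v\ha v=1$ & $v=\pm1/k$ & $q$ & \ref{thm:mkdv} & \cite{GTW}\\ \hline
Sine-Gordon & $y+\ha y+\kappa(1+y\ha y)=0$ & $y=0,\infty$ & $q$ & \ref{thm:sg} & \cite{WGRT}\\ \hline
Potential mKdV & $w+\haha w=0$ & $w=0,\infty$ & $2q$ & \ref{thm:pmkdv} & \cite{WGRT}\\ \hline
Q1, Q2, Q3, Q4 & $u=\haha u$ & $h(u,\ti u)=0$ & $q$ & \ref{thm:Q} & new\\ \hline
\end{tabular}
\caption{The equations treated in this paper, with the number of steps of $T$ caused by a single diagonal of weight $q$.}
\label{tab}
\end{table}

Let us compare with the known ways of obtaining box-ball systems from integrable equations. Ultradiscretization \cite{TTMS,TM}, which can also be phrased in terms of valuations \cite{Mat,Kan}, sends a parameter of the equation to a limit, and one step of the automaton is one step on the lattice. Here the parameters are fixed, and one step of the automaton corresponds to one unit of weight of a diagonal. Kobayashi and Tsujimoto \cite{KT} relate the ultradiscrete Toda lattice to Smith normal forms of bidiagonal matrices. Their elementary divisors are conserved, whereas ours move linearly in time. The other tools that we use are classical: chains of lattices in rank two \cite{Ser}, Stieltjes continued fractions \cite{Sti}, and Cauchy interlacing.

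We end with what is not proved here. Genericity cannot be dropped, see Remark~\ref{rem:nongeneric}, and we do not classify the collisions of non-generic taishi. We establish the displacement of the diagonals only for the two KdV equations. The question raised in \cite{WGRT} of an analogue for the three-dimensional Hirota--Miwa equation remains open. It would also be interesting to know whether Lax matrices of higher rank lead to box-ball systems with several colors.

\subsection*{Outline of the paper}
Section~\ref{sec:prereq} fixes conventions, and Section~\ref{sec:lines} proves the general theorem. In Section~\ref{sec:edge} we apply it to a system of edge variables, whose valuations we also compute explicitly. The five equations of \cite{URGWS,GTW,WGRT} are reduced to this system in Sections~\ref{sec:kdv}, \ref{sec:mkdv} and~\ref{sec:pmkdv}. Section~\ref{sec:Q} treats the equations of type Q. For each equation, the definition is followed by a key lemma and then by the singularity theorem.

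\section{Prerequisites}\label{sec:prereq}

\subsection{Valuations and generic data}

We work in a field $K\supset\C(\eps)$ with a valuation $\val:K^\times\to\Z$ that is trivial on $\C$ and satisfies $\val\eps=1$. All subfields of $K$ are assumed to contain $\C(\eps)$. Let $\cO$ be the valuation ring and $\Bbbk$ the residue field, and denote reduction modulo $\eps$ by a bar. Elements of $\cO$ are called \emph{integral}, and elements of valuation $0$ are called \emph{units}. A vector is \emph{primitive} if the minimum of the valuations of its entries, also denoted by $\val$, is $0$. The \emph{leading coefficient} of $t\neq0$ is the residue of $\eps^{-\val t}t$.

\begin{definition}\label{def:generic}
A family of non-zero elements of $K$ is \emph{generic over} a subfield $K_0$ if their leading coefficients are algebraically independent over the residue field of $K_0$. It is \emph{generic} if it is generic over $\C(\eps)$.
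\end{definition}

The basic example is $t_i=\gamma_i\eps^{A_i}$ with indeterminates $\gamma_i$. The valuations found in this case remain valid for complex $\gamma_i$ outside a countable union of hypersurfaces. We use two standard facts.
\begin{itemize}
\item[(G1)] The valuation of a polynomial over $K_0$ in a family generic over $K_0$ is the minimum of the valuations of its terms. The residue field of the field generated by the family is obtained by adjoining the leading coefficients. Hence genericity can be checked by adjoining the members one at a time, in any order.
\item[(G2)] Let $t$ be integral and generic over $K_0$. If $\alpha,\gamma\in K_0$ are units and $\beta\in K_0$ is integral, then $\gamma t/(\alpha+\beta t)$ is generic over $K_0$, has the same valuation as $t$, and generates the same field. If $t$ is a unit, the same holds for its image under any M\"obius transformation in $\GL_2(\cO\cap K_0)$.
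\end{itemize}

For each quad equation below, replacing the value at $(m,n)$ by the value at $(m+1,n+1)$ is a birational change of variables. Our initial values are algebraically independent over $\C$, so the same is true of the values along any staircase. In particular the solution is defined on all of $\N^2$, and none of the denominators that we write vanishes.

For a square matrix $B$ of size $n$ over a valued field, let $r(B)$ be the number of its elementary divisors of negative valuation. It is determined by the valuations of the minors of $B$. It is also the minimal number of generators of the module $(\cO^n+B\cO^n)/\cO^n$, so it does not change when an integral matrix is added to $B$.

\subsection{The box-ball system}

Let $A=(A_n)_{n\ge0}$ be a sequence of non-negative integers. For $s\ge 0$, let $F_n(s)$ be the carrier \eqref{eq:bbs} of the sequence $T^sA$, and put
\[
r_n(s)=F_0(s)+\dots+F_{n-1}(s).
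\]
The carrier is empty at $0$ and is never full twice in a row. Therefore
\begin{equation}\label{eq:r}
r_0(s)=r_1(s)=0,\qquad r_n(s)\le r_{n+1}(s)\le r_{n+2}(s)\le r_n(s)+1 .
\end{equation}

\section{Formal lines}\label{sec:lines}

\subsection{Definitions}

Let $\mu$ be a formal variable, let $\Lambda=\cO[[\mu]]$, and let $\be_1,\be_2$ be the standard basis of $K^2$. A \emph{line} is a submodule $\ell=K[[\mu]]\psi$ of $K[[\mu]]^2$ with $\psi(0)\ne0$. We write $\ell(0)=K\psi(0)$.

A matrix $V\in\Mat_2(\Lambda)$ is \emph{elementary} if $\det V\in\mu\Lambda^\times$. Then $V(0)$ has rank one. So does $\bar V(0)$, since $\mu^2$ does not divide $\det\bar V$. Hence there are primitive vectors $\eta,\zeta\in\cO^2$, spanning the image and the kernel of $V(0)$, such that
\begin{equation}\label{eq:rankone}
V(0)\xi=\det(\zeta,\xi)\,\eta,\qquad \adj V(0)\,\xi=\det(\xi,\eta)\,\zeta\qquad(\xi\in K^2).
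\end{equation}

\begin{definition}
A \emph{frame} of length $N\le\infty$ of the line $\ell=K[[\mu]]\psi$ is a sequence $(V_n)_{0\le n<N}$ of elementary matrices such that, with $\Pi_n=V_{n-1}\cdots V_0$,
\[
\psi_n:=\mu^{-n}\Pi_n\psi\in K[[\mu]]^2\qquad\text{for all finite } n\le N .
\]
Its \emph{weights} are the numbers $A_n=\val\det(\eta_n,\zeta_{n+1})$ for $n+1<N$, where $\eta_n,\zeta_n$ are the vectors of \eqref{eq:rankone} for $V_n$.
\end{definition}

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item Every line has an infinite frame. Two frames of a line are related by $V_n'=G_{n+1}V_nG_n^{-1}$, with $G_n\in\GL_2(\Lambda)$ and $G_0=1$.
\item The weights satisfy $A_n=\val\psi_n(0)-\val\psi_{n+1}(0)$. They depend only on $\ell$, and $U\ell$ has the same weights as $\ell$ for every $U\in\GL_2(\Lambda)$.
\item An infinite sequence of elementary matrices with $\det(\eta_n,\zeta_{n+1})\neq0$ for all $n$ is a frame of some line.
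\end{enumerate}
\end{lemma}

\begin{proof}
For any frame we have
\begin{equation}\label{eq:back}
\adj(V_n)\,\psi_{n+1}=\mu^{-1}\det(V_n)\,\psi_n ,
\end{equation}
so $\psi_n(0)\ne0$ for all $n$. An elementary matrix $V_n$ extends a frame of length $n$ exactly when the kernel of $V_n(0)$ is $K\psi_n(0)$, and such a matrix exists. If $V,V'$ are elementary and $V(0),V'(0)$ have the same kernel, then $V'\adj V$ vanishes at $\mu=0$, so $V'V^{-1}\in\GL_2(\Lambda)$. The first point follows by induction.

Since $\psi_{n+1}(0)$ is a multiple of $\zeta_{n+1}$, evaluating \eqref{eq:back} at $\mu=0$ and using \eqref{eq:rankone} gives the formula for $A_n$. By the first point, $\val\psi_n(0)$ does not depend on the frame. Moreover $(V_0U^{-1},V_1,V_2,\dots)$ is a frame of $U\ell$.

For the last point, the hypothesis gives $\Pi_n(0)\ne0$, and $\det\Pi_n$ has order $n$ in $\mu$. So the solutions of $\Pi_n\xi\equiv0\pmod{\mu^n}$ form a free direct summand of rank one of $(K[[\mu]]/\mu^n)^2$. Multiplying by $\adj V_n$ shows that solutions for $n+1$ reduce to solutions for $n$. The inverse limit of these summands is the required line.
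\end{proof}

\begin{definition}\label{def:genline}
A line is \emph{generic over} $K_0$ if there are a family $(t_n)_{n\ge0}$ of integral elements, generic over $K_0$, and an infinite frame with the following properties, where $K_n=K_0(t_0,\dots,t_{n-1})$. For every $n$, the matrix $V_n$ has coefficients in $K_n$, and the kernel of $V_{n+1}(0)$ is spanned by $\eta_n+t_n\eta_n'$. Here $(\eta_n,\eta_n')$ is a basis of $\cO^2$ with entries in $K_n$, and $\eta_n$ spans the image of $V_n(0)$.
\end{definition}

The weights of such a line are $A_n=\val t_n$. Put $\Lambda_0=\Lambda\cap K_0[[\mu]]$. If $\ell$ is generic over $K_0$ and $U\in\GL_2(\Lambda_0)$, the frame $(V_0U^{-1},V_1,\dots)$ shows that $U\ell$ is generic over $K_0$ too.

\begin{lemma}\label{lem:cf}
Let $\ell$ be generic over $K_0$, with weights $A$ and with $\ell(0)=K\be_1$. Then $\ell$ is spanned by $(1,f)^{\mathsf T}$, where
\begin{equation}\label{eq:cf}
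f=\cfrac{\mu}{g_0+\cfrac{\mu}{g_1+\cfrac{\mu}{g_2+\cdots}}}
\end{equation}
for a family $(g_n)$ that is generic over $K_0$ and satisfies $\val g_n=A_n$.
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\ \mu&0\end{smallmatrix}\right)$ and $R(g)=\left(\begin{smallmatrix}1&0\\-g&1\end{smallmatrix}\right)$. At $\mu=0$, the matrix $JR(g)$ has image $K\be_1$ and kernel $K(1,g)^{\mathsf T}$. We construct $g_n$ by induction, so that $K_n(g_n)=K_{n+1}$ and so that $V_0'=J$, $V'_{n+1}=JR(g_n)$ is a frame of $\ell$.

Suppose that $g_0,\dots,g_{n-1}$ have been found. By Lemma~\ref{lem:frames}, we have $\Pi_{n+1}=G\,\Pi'_{n+1}$ with $G\in\GL_2(\Lambda)$, and $G(0)\be_1$ is a unit multiple of $\eta_n$. The coefficients of $G$ lie in $K_n$. Thus $\psi'_{n+1}(0)$ is proportional to
\[
G(0)^{-1}(\eta_n+t_n\eta_n')=(\alpha+\beta t_n,\ \gamma t_n)^{\mathsf T},
\]
where $\alpha,\gamma\in K_n$ are units and $\beta\in K_n$ is integral. By (G2), we can take $g_n=\gamma t_n/(\alpha+\beta t_n)$.

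The line $\mu^{-n}R(g_{n-1})J\cdots R(g_0)J\,\ell$ has value $K\be_1$ at $\mu=0$, so it is spanned by $(1,f^{(n)})^{\mathsf T}$ with $f^{(n)}(0)=0$. As $R(g)J(1,f)^{\mathsf T}=(f,\mu-gf)^{\mathsf T}$, we get $f^{(n)}=\mu/(g_n+f^{(n+1)})$, which is \eqref{eq:cf}.
\end{proof}

\subsection{Explicit expression of the weights}

For $f=\sum_{j\ge0} f_j\mu^j\in K[[\mu]]$, consider the Toeplitz matrix $B_n(f)=(f_{i-j})_{0\le i,j<n}$, where $f_j=0$ for $j<0$. It represents multiplication by $f$ modulo $\mu^n$. Let $\Theta_n(f)$ be the length of the module $(\cO^n+B_n(f)\cO^n)/\cO^n$. In terms of elementary divisors, $\Theta_n(f)$ is the sum of their pole orders, so
\begin{equation}\label{eq:theta}
\Theta_n(f)-\Theta_n(\eps f)=r(B_n(f)).
\end{equation}
The next proposition needs no genericity, and it already contains one half of the rule \eqref{eq:bbs}.

\begin{proposition}\label{prop:flux}
Let $f\in K[[\mu]]$, and let $A$ be the weights of the line spanned by $\psi=(1,f)^{\mathsf T}$. Put $F_n=r(B_{n+1}(f))-r(B_n(f))$.
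\begin{enumerate}
\item We have $A_n=\Theta_{n+2}(f)-2\Theta_{n+1}(f)+\Theta_n(f)$. In particular, the line spanned by $(1,\eps f)^{\mathsf T}$ has weights $A_n+F_n-F_{n+1}$.
\item We have $F_n\in\{0,1\}$, and $F_0=0$ if $f_0$ is integral.
\item If $F_n=0$, then $F_{n+1}=\min(A_n,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a frame. Let $\omega(\xi)=\det(\psi,\xi)=\xi_2-f\xi_1$, and let $L_n$ be the set of $\xi\in\Lambda^2$ such that $\mu^n$ divides $\omega(\xi)$ in $K[[\mu]]$. We have
\begin{equation}\label{eq:omega}
\omega(\adj(\Pi_n)\xi)=\det(\Pi_n\psi,\xi)=\mu^n\det(\psi_n,\xi).
\end{equation}
For $\xi\in\Lambda^2$, this is divisible by $\mu^{n+1}$ exactly when $V_n(0)\xi(0)=0$, that is, when $\xi\in\adj(V_n)\Lambda^2$. By induction, $L_n=\adj(\Pi_n)\Lambda^2$.

Let $I_n\subset K$ be the set of coefficients of $\mu^n$ in the elements of $\omega(L_n)$. By \eqref{eq:omega}, $I_n=\eps^{\val\psi_n(0)}\cO$. The image of $\omega(\Lambda^2)$ modulo $\mu^n$ is $\cO^n+B_n(f)\cO^n$. The image modulo $\mu^{n+1}$ maps onto it with kernel $I_n\mu^n$. Therefore
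\[
\Theta_{n+1}(f)-\Theta_n(f)=\operatorname{length}(I_n/\cO)=-\val\psi_n(0).
\]
Together with Lemma~\ref{lem:frames} and \eqref{eq:theta}, this proves the first point.

Replacing $f$ by $\eps f$ amounts to restricting $\omega$ to $\eps\Lambda\oplus\Lambda$. This replaces $I_n$ by the set $I_n'$ of coefficients that come from $L_n\cap(\eps\Lambda\oplus\Lambda)$, and by \eqref{eq:theta} the length of $I_n/I_n'$ is $F_n$. As $\eps I_n\subset I_n'\subset I_n$, we get $F_n\in\{0,1\}$. If $f_0$ is integral, then $F_0=r(B_1(f))=0$.

For the last point, consider the non-zero vector $\bar\Pi_n\be_2\in\Bbbk[[\mu]]^2$, and let $\varphi_n\in\Bbbk^2$ be its lowest non-zero coefficient. For $\xi\in\Lambda^2$, the vector $\adj(\Pi_n)\xi$ lies in $\eps\Lambda\oplus\Lambda$ exactly when $\det(\bar\Pi_n\be_2,\bar\xi)=0$. The values $\bar\xi(0)$ allowed by this condition are exactly the multiples of $\varphi_n$. By \eqref{eq:omega}, such a vector yields a generator of $I_n$ exactly when $\det(\bar\zeta_n,\bar\xi(0))\neq0$. Hence
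\[
F_n=0\iff\det(\bar\zeta_n,\varphi_n)\ne0\iff\bar V_n(0)\varphi_n\ne0 .
\]
If $F_n=0$, then $\varphi_{n+1}=\bar V_n(0)\varphi_n$ is a non-zero multiple of $\bar\eta_n$. So $F_{n+1}=0$ exactly when $\det(\bar\zeta_{n+1},\bar\eta_n)\neq0$, which means $A_n=0$.
\end{proof}

\subsection{Scattering}

The other half of the rule is that the carrier is never full twice in a row. This is where genericity is used, through positivity.

\begin{lemma}\label{lem:interlace}
Let $f$ be given by \eqref{eq:cf}, where the $g_j$ are integral and generic. Then for all $n,s\ge0$,
\[
r(\eps^sB_{n+2}(f))\le r(\eps^sB_n(f))+1 .
\]
\end{lemma}

\begin{proof}
The minors of these matrices are Laurent polynomials in $\eps$ and the $g_j$, with integer coefficients. By (G1), their valuations do not change if we replace each $g_j$ by $\gamma_j\eps^{\val g_j}$, where the $\gamma_j$ are positive real numbers, algebraically independent over $\mathbb Q$. We may therefore work in the field of real Puiseux series, ordered so that $\eps>0$. In this proof $\cO$ denotes its valuation ring, which is convex for the order. The field is real closed, so by Tarski's transfer principle the classical theorems used below hold in it.

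Stop the continued fraction after $g_{2d-1}$, with $d$ so large that $B_{n+2}(f)$ is unaffected. As all $g_j$ are positive, the partial fraction expansion of Stieltjes \cite{Sti} gives
\[
f=\sum_{i=1}^d W_i\Bigl(1-\frac1{1+\lambda_i\mu}\Bigr),\qquad W_i>0,\ \lambda_i>0 .
\]
Letting $\mu\to\infty$ gives $\sum_iW_i=g_1+g_3+\dots+g_{2d-1}\in\cO$, so every $W_i$ lies in $\cO$. For $j\in\Z$, put
\[
b_j=\sum_{i:\ \lambda_i\notin\cO}W_i\lambda_i^{\,j}.
\]
Then $b_j\in\cO$ for $j\le0$, and $f_j\equiv(-1)^{j+1}b_j\pmod\cO$ for all $j\in\Z$. After changing the signs of some rows and columns and reversing the order of the rows, $B_n(f)$ becomes congruent modulo $\cO$ to
\[
C_n=(b_{n-1-i-j})_{0\le i,j<n}.
\]
Thus $r(\eps^sB_n(f))=r(\eps^sC_n)$, and likewise for $n+2$.

The matrix $C_n$ is a sum of the matrices $W\lambda^{n-1}(\lambda^{-i}\lambda^{-j})_{i,j}$, so it is positive semidefinite. Orthogonal matrices have entries in $\cO$. Hence, for a positive semidefinite matrix, $r$ is the number of eigenvalues outside $\cO$, and these are the largest ones. Let $C'$ be obtained from $\eps^sC_{n+2}$ by deleting the first row and column. Cauchy interlacing gives $r(C')\ge r(\eps^sC_{n+2})-1$. On the other hand, $C'$ is $\eps^sC_n$ bordered by a last row and column with entries $\eps^sb_j$, $j<0$. These are integral, so $r(C')=r(\eps^sC_n)$.
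\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell$ be a line generic over $K_0$, with weights $A$, and let $\zeta\in K_0^2$ be a primitive vector spanning $\ell(0)$. Let $M\in\Mat_2(\Lambda_0)$ be such that $\det M\in\eps^S\Lambda^\times$ and $M(0)\zeta$ is primitive. Then the line $M\ell$ has weights $T^SA$.
\end{theorem}

\begin{proof}
After constant changes of basis in $\GL_2(\cO\cap K_0)$ at the source and at the target, we may assume that $\zeta=M(0)\zeta=\be_1$. Then $M_{11}\in\Lambda_0^\times$, and
\[
M=\begin{pmatrix}M_{11}&0\\M_{21}&\eps^{-S}\det M/M_{11}\end{pmatrix}
\begin{pmatrix}1&0\\0&\eps^S\end{pmatrix}
\begin{pmatrix}1&M_{12}/M_{11}\\0&1\end{pmatrix}.
\]
The outer factors lie in $\GL_2(\Lambda_0)$. The right one sends $\ell$ to a line that is generic over $K_0$, has weights $A$, and has value $K\be_1$ at $\mu=0$. By Lemma~\ref{lem:cf}, this line is spanned by $(1,f)^{\mathsf T}$ with $f$ as in \eqref{eq:cf}. So $M\ell$ has the same weights as the line spanned by $(1,\eps^Sf)^{\mathsf T}$.

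Let $s\ge0$, and apply Proposition~\ref{prop:flux} to $\eps^sf$, whose weights we call $A^{(s)}$. We have $F_0=0$, and $F_n+F_{n+1}\le1$ by Lemma~\ref{lem:interlace}. With the last point of the proposition, this gives $F_{n+1}=\min(A^{(s)}_n,1-F_n)$ for all $n$. Hence $A^{(s+1)}=TA^{(s)}$, and the theorem follows by induction.
\end{proof}

The proof also shows that $r_n(s)=r(\eps^sB_n(f))$, and that $(T^sA)_n$ is the second difference of $\Theta_n(\eps^sf)$. Since $\eps^sB_n(f)$ is integral for large $s$, we obtain the following.

\begin{corollary}\label{cor:mono}
Let $A$ be the weights of a generic line, and let $n\ge0$. Then $r_n(s)$ is non-increasing in $s$, and $r_n(s)$ and $(T^sA)_n$ vanish for large $s$.
\end{corollary}

\begin{remark}\label{rem:nongeneric}
The rule can fail without genericity. In \eqref{eq:cf}, take $g_0=\eps$, $g_1=\eps^2$, $g_2=-\eps$ and $g_n=1$ for $n\ge3$, so that $A=(1,2,1,0,\dots)$. Then $f=\eps^{-1}\mu-\eps^{-4}\mu^2+O(\mu^4)$, and $\Theta_n(\eps^2f)$ equals $0,0,0,2,4$ for $n=0,\dots,4$. The weights of $\eps^2f$ therefore begin with $(0,2,0)$, whereas $T^2A$ begins with $(0,2,1)$.
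\end{remark}

\section{The edge system}\label{sec:edge}

\subsection{Definitions}

We now introduce the system to which the five equations are reduced. Passing to edge variables in this way is standard in the theory of Yang--Baxter maps, see \cite{PTV}.

\begin{definition}
A solution of the \emph{edge system} is a pair of maps $a,c:\N^2\to K$, with $a\neq-1$ and $c\neq0$ everywhere, such that
\begin{equation}\label{eq:edge}
\ti a=\frac{ac}{1+a},\qquad \ha c=\frac{(1+a)(1+\ti a)}{c}=\frac{1+a}c+a .
\end{equation}
\end{definition}

One should picture $a_{m,n}$ on the left edge and $c_{m,n}$ on the bottom edge of the quad with lower left corner $(m,n)$.

\begin{definition}\label{def:adm}
Consider initial data with $\val a_{0,n}=A_n\ge0$ and $\val c_{m,0}=-p_m\le0$. They are \emph{admissible} if there are an integer $m_0$ and a subfield $K_0$ such that:
\begin{itemize}
\item $c_{m,0}\in K_0$ for $m<m_0$, and $p_m=0$ for $m\ge m_0$;
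\item the $a_{0,n}$ for $n\ge0$ and the $c_{m,0}$ for $m\ge m_0$ together are generic over $K_0$.
\end{itemize}
We then put $S=\sum_mp_m$. For $m\ge m_0$, we denote by $E_m$ the field generated by $K_0$, all the $a_{0,n}$, and the $c_{j,0}$ with $j<m$.
\end{definition}

Admissible data determine a solution. Indeed, suppose that the row $(c_{m,n})_m$ is defined and has no zero. Then $a_{m,n}$ is a non-constant M\"obius function of $a_{0,n}$, with coefficients in a field over which $a_{0,n}$ is transcendental. So $a_{m,n}\notin\{0,-1\}$, and the next row is defined and has no zero.

The link with Section~\ref{sec:lines} is given by the matrices
\[
V(a)=\begin{pmatrix}0&1+a\\ \mu&-a\end{pmatrix},\qquad
H(c)=\begin{pmatrix}1&1\\ \mu/c&1/c\end{pmatrix}.
\]

\begin{lemma}\label{lem:lax}\leavevmode
\begin{enumerate}
\item For every solution, $V(\ti a)H(c)$ is a multiple of $H(\ha c)V(a)$ by an element of $K^\times$.
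\item For admissible data, $(V(a_{0,n}))_{n\ge0}$ is a frame of a line $\ell$ that is generic over $K_0$, has weights $A$, and satisfies $\ell(0)=K\be_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using \eqref{eq:edge}, we find
\[
(1+a)\,V(\ti a)H(c)=\begin{pmatrix}\ha c\,\mu&\ha c\\ \mu&(1+a)\mu-a\end{pmatrix}=\ha c\,H(\ha c)V(a).
\]
If $a$ is integral and $1+a$ is a unit, then $V(a)$ is elementary. Its value at $0$ has kernel $K\be_1$ and image $K(1+a,-a)^{\mathsf T}$. This applies to $a=a_{0,n}$ by (G1), and $\det(\eta_n,\zeta_{n+1})$ is a unit multiple of $a_{0,n}$. By Lemma~\ref{lem:frames} we obtain a line $\ell$ with weights $A$.

Write $V(a)=U(a)J$, with $J$ as in Lemma~\ref{lem:cf} and $U(a)=\left(\begin{smallmatrix}1+a&0\\-a&1\end{smallmatrix}\right)$. Then $J,\ JU(a_{0,0}),\ JU(a_{0,1}),\dots$ is another frame of $\ell$. At $\mu=0$, the matrix $JU(a)$ has image $K\be_1$ and kernel $K(\be_1+a\be_2)$. So Definition~\ref{def:genline} holds with $t_n=a_{0,n}$.
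\end{proof}

\subsection{Explicit solution}

Put $S_j=\sum_{0\le m<j}p_m$, so that $S_j=0$ for $j\le0$. Define $D:\Z\to\Z$ by $D(j)=0$ for $j\le1$ and $D(j+1)-D(j-1)=S_j$. For $i\ge1$, let $\sigma_i(n)$ be the number of times $s\ge0$ at which $r_n(s)\ge i$. It is finite by Lemma~\ref{lem:lax} and Corollary~\ref{cor:mono}. With the notation $z_+=\max(z,0)$, set
\begin{equation}\label{eq:Phi}
\Phi_{m,n}=-D(m-n)+\sum_{i\ge1}\bigl(\sigma_i(n)-S_{m-n+2i-1}\bigr)_+ ,
\end{equation}
and
\begin{align*}
X_{m,n}&=\Phi_{m,n}+\Phi_{m+1,n+1}-\Phi_{m+1,n}-\Phi_{m,n+1},\\
Y_{m,n}&=\Phi_{m+1,n}+\Phi_{m,n+2}-\Phi_{m,n+1}-\Phi_{m+1,n+1}.
\end{align*}

\begin{theorem}\label{thm:explicit}
Consider admissible data such that all the $a_{0,n}$ and all the $c_{m,0}$ together are generic. Then, on all of $\N^2$,
\[
\val a=Y,\qquad \val(1+a)=-X-\ha X,\qquad \val c=-X-\ti X .
\]
\end{theorem}

\begin{proof}
The recurrence \eqref{eq:edge} involves no subtraction, so $a_{m,n}$ and $c_{m,n}$ are ratios of polynomials with positive coefficients in the initial data. By (G1), we have $\val(1+a)=\min(0,\val a)$ everywhere. The valuations are therefore determined by their initial values and by
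\[
\val\ti a=\val a+\val c-\val(1+a),\qquad \val c+\val\ha c=\val(1+a)+\val(1+\ti a).
\]
The proposed values satisfy these two linear relations for any function $\Phi$. The second is obvious, and the first is the identity $\ti Y-Y=\ha X-\ti X$. Putting $P=X+\ha X$, it remains to check the initial values and the relation $-P=\min(0,Y)$, that is,
\begin{equation}\label{eq:trop}
\min(P,P+Y)=0 .
\end{equation}
We use Corollary~\ref{cor:mono} in two ways. For an integer $z\ge0$, the number $(\sigma_i(n)-z)_+$ counts the times $s\ge z$ with $r_n(s)\ge i$. Also, summing \eqref{eq:bbs} over time gives
\begin{equation}\label{eq:tele}
(T^zA)_n=\sum_{s\ge z}\bigl(F_{n+1}(s)-F_n(s)\bigr).
\end{equation}

\emph{Initial values.} By \eqref{eq:r}, we have $\Phi_{m,0}=-D(m)$ and $\Phi_{m,1}=-D(m-1)$. Hence $X_{m,0}+X_{m+1,0}=S_{m+1}-S_m=p_m$. Again by \eqref{eq:r}, $\sigma_i(n)$ vanishes unless $2i\le n$. Hence $\Phi_{0,n}=\Phi_{1,n}=\sum_sr_n(s)$, and $Y_{0,n}=A_n$ by \eqref{eq:tele}.

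\emph{Computation of $P$.} Fix $(m,n)$ and abbreviate $e_t=S_{m-n+t}$, which is non-negative and non-decreasing in $t$. We have $P=(\Phi_{m,n}-\Phi_{m+1,n})-(\Phi_{m,n+2}-\Phi_{m+1,n+2})$. The terms in $D$ contribute $e_0-e_{-1}$, which is the first half of the term $i=0$ in
\begin{align*}
P&=\sum_{i\ge0}\Bigl(\#\{s\in[e_{2i-1},e_{2i}): r_n(s)\ge i\}-\#\{s\in[e_{2i-1},e_{2i}): r_{n+2}(s)\ge i+1\}\Bigr)\\
&=\sum_{i\ge0}\#\{s\in[e_{2i-1},e_{2i}): r_n(s)=r_{n+2}(s)=i\}.
\end{align*}
The second equality follows from \eqref{eq:r}. In particular $P\ge0$.

\emph{Computation of $P+Y$.} We have $P+Y=(\Phi_{m+1,n+2}-\Phi_{m,n+1})-(\Phi_{m+1,n+1}-\Phi_{m,n})$, and the terms in $D$ cancel. Since $F_{n+1}(s)=1$ forces $r_{n+1}(s)=r_n(s)$, we get
\[
P+Y=\#\{s: F_{n+1}(s)=1,\ s\ge e_{2r_n(s)}\}-\#\{s:F_n(s)=1,\ s\ge e_{2r_n(s)+1}\}.
\]
As $r_n(s)$ is non-increasing in $s$, there are integers $0\le s_0\le s_1$ such that, for $t\in\{0,1\}$, the inequality $s\ge e_{2r_n(s)+t}$ holds exactly when $s\ge s_t$. By \eqref{eq:tele},
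\begin{equation}\label{eq:PY}
P+Y=(T^{s_0}A)_n+\sum_{s_0\le s<s_1}F_n(s)\ \ge\ 0 .
\end{equation}

\emph{Conclusion.} Suppose that $P>0$. Choose $s$ and $i$ with $e_{2i-1}\le s<e_{2i}$ and $r_n(s)=r_{n+2}(s)=i$. Then $s<s_0$. Also $F_n(s)=F_{n+1}(s)=0$, so $(T^sA)_n=0$ by \eqref{eq:bbs}. Let $s\le s'<s_1$. If $r_n(s')<i$, then $s'\ge e_{2i-1}\ge e_{2r_n(s')+1}$, which contradicts $s'<s_1$. Thus
\[
i\le r_n(s')\le r_{n+2}(s')\le r_{n+2}(s)=i,
\]
and so $F_n(s')=F_{n+1}(s')=0$. The $n$-th box therefore stays empty from time $s$ to time $s_1$, and every term of \eqref{eq:PY} vanishes. This proves \eqref{eq:trop}.
\end{proof}

\subsection{Singularities}

We first describe the outgoing diagonals.

\begin{corollary}\label{cor:shift}
In the setting of Theorem~\ref{thm:explicit}, suppose that $A$ has finite support, and let $\nu=\sum_nF_n(0)$. Then for all large $n$ and every $m$, we have $X_{m,n}=X_{m-n+2\nu,0}$, where $X_{j,0}=0$ for $j<0$.
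\end{corollary}

\begin{proof}
The number $\nu(s)=\sum_nF_n(s)$ is non-increasing by Corollary~\ref{cor:mono}. It is also non-decreasing. Indeed, the carrier acts greedily, so $\nu(s)$ is the largest size of a set of pairwise non-adjacent non-empty boxes of $T^sA$, and the boxes that receive a ball form such a set for $T^{s+1}A$. Thus $\nu(s)=\nu$ for all $s$.

For large $n$ we therefore have $\sigma_i(n)\ge S$ for $i\le\nu$, and $\sigma_i(n)=0$ for $i>\nu$. Then \eqref{eq:Phi} becomes $\Phi_{m,n}=\sum_i\sigma_i(n)-D(m-n+2\nu)$. So $X_{m,n}=D(j+1)-2D(j)+D(j-1)$ with $j=m-n+2\nu$, and this equals $X_{j,0}$.
\end{proof}

For the outgoing taishi, no genericity of $c_{0,0},\dots,c_{m_0-1,0}$ is needed. This freedom is used for the modified equations.

\begin{theorem}\label{thm:edge}
Consider admissible data, and let $n\ge0$. For all large $m$, the element $1+a_{m,n}$ is a unit, $c_{m,n}$ is a unit generic over $E_m$, and
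\[
\val a_{m,n}=(T^SA)_n .
\]
\end{theorem}

\begin{proof}
We first show by induction on $n$ that, for large $m$, $a_{m,n}$ is integral and the first two claims hold. Note that $a_{m,n}\in E_m$. Suppose that $c_{m,n}$ is a unit generic over $E_m$ for $m\ge m_1$, as is the case for $n=0$. The elements $z_m=1/a_{m,n}$ satisfy $z_{m+1}=(1+z_m)/c_{m,n}$.

If $\val z_{m_1}<0$, then $\val z_m=\val z_{m_1}$ for all $m\ge m_1$. Otherwise these $z_m$ are all integral, and $1+z_m$ is a unit for $m=m_1$ or for $m=m_1+1$. Once $1+z_m$ is a unit, $z_{m+1}$ is a unit generic over $E_m$, so $1+z_{m+1}$ is a unit too. In both cases, for $m\ge m_1+2$, the element $a_{m,n}$ is integral and $1+a_{m,n}$ is a unit. By \eqref{eq:edge} and (G2), $c_{m,n+1}$ is then a unit generic over $E_m$, which completes the induction.

Let $\ell$ be the line of Lemma~\ref{lem:lax}, and let $M_m=H(c_{m-1,0})\cdots H(c_{0,0})$. Each factor $H(c)$ lies in $\Mat_2(\Lambda)$, has determinant $(1-\mu)/c$, and fixes $\be_1$ at $\mu=0$. Thus Theorem~\ref{thm:main} applies to $M_{m_0}$, and $M_{m_0}\ell$ has weights $T^SA$. The later factors lie in $\GL_2(\Lambda)$, so $M_m\ell$ has weights $T^SA$ for all $m\ge m_0$.

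By Lemma~\ref{lem:lax}, for every $j$ there is a matrix $M'\in\Mat_2(K[\mu])$ such that
\[
V(a_{m,j-1})\cdots V(a_{m,0})\,M_m=M'\,V(a_{0,j-1})\cdots V(a_{0,0}).
\]
The right-hand side maps $\ell$ into $\mu^jK[[\mu]]^2$. For large $m$, the matrices $V(a_{m,j})$ with $j\le n+1$ are elementary by the first part of the proof. They thus form a frame of $M_m\ell$ of length $n+2$, and its $n$-th weight is $\val a_{m,n}$.
\end{proof}

\section{KdV equations}\label{sec:kdv}

\subsection{Definitions}

Besides Hirota's equation \eqref{eq:kdv}, we consider the KdV equation of Levi and Yamilov \cite{LY},
\begin{equation}\label{eq:ly}
(\ti u+1)(u-1)=(\hati u-1)(\ha u+1).
\end{equation}
The substitutions in this and the next two sections are forms of known Miura transformations, see \cite{GRSW,GTW,WGRT}. We include their verification.

\begin{lemma}\label{lem:kdv}
If $x$ solves \eqref{eq:kdv}, then $a=x\ha x-1$ and $c=x\ti x$ solve the edge system. If $u$ solves \eqref{eq:ly}, then so do
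\[
a=\frac{u+\ha u}{1-\ha u},\qquad c=\frac{1+u}{1-u}.
\]
\end{lemma}

\begin{proof}
In the first case, \eqref{eq:kdv} reads $\ti a/\ti x=a/\ha x$. Moreover $\ti x/\ha x=c/(1+a)$ and $c\,\ha c=(1+a)(1+\ti a)$. In the second case, $1+a=(1+u)/(1-\ha u)$, and \eqref{eq:ly} says that $1+\ti a=(1+\ha u)/(1-u)$. Both relations of \eqref{eq:edge} follow.
\end{proof}

\subsection{Singularities}

In Sections~\ref{sec:kdv} to~\ref{sec:pmkdv}, $(A_n)_{n\ge0}$ is a sequence of non-negative integers, and $(q_m)_{m\ge0}$ is a sequence of integers with finite support and with $q_0=0$. We set $q_j=0$ for $j<0$. When $A$ has finite support, $\nu$ is as in Corollary~\ref{cor:shift}.

\begin{theorem}\label{thm:kdv}
Suppose that $q_m+q_{m+1}\ge0$ for all $m$. Let $x$ solve \eqref{eq:kdv}, where the elements $x_{0,n}x_{0,n+1}-1$ and $x_{m,0}$ together are generic, with valuations $A_n$ and $-q_m$. Then $\val x=-X$ on $\N^2$, with $X$ computed from $A$ and $p_m=q_m+q_{m+1}$. Moreover, both conclusions of Theorem~\ref{thm:intro} hold.
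\end{theorem}

\begin{proof}
The edge data of Lemma~\ref{lem:kdv} are generic and admissible, with $p_m=q_m+q_{m+1}$ and $S=2\sum_mq_m$. By Theorem~\ref{thm:explicit}, the function $\val x+X$ changes sign along every edge. It vanishes at the origin, hence everywhere. Theorem~\ref{thm:edge} and Corollary~\ref{cor:shift} give the two conclusions.
\end{proof}

\begin{remark}
Equation \eqref{eq:kdv} also has vertical taishi, on which $x\ti x=-1$. They may be inserted among the first $m_0$ horizontal data, as Definition~\ref{def:adm} allows $\bar c_{m,0}=-1$ there. So they have no effect on the outgoing horizontal weights. Their own scattering follows from the symmetry $x_{m,n}\mapsto \sqrt{-1}\,x_{n,m}$.
\end{remark}

\begin{theorem}\label{thm:ly}
Suppose that $q_m\ge0$ for all $m$, and let $S=\sum_mq_m$. Let $u$ solve \eqref{eq:ly}, where the elements $u_{0,n}+u_{0,n+1}$ and $u_{m,0}-1$ together are generic, with valuations $A_n$ and $q_m$. Then for every $n$ and all large $m$,
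\[
\val(u_{m,n}+u_{m,n+1})=(T^SA)_n .
\]
If $A$ has finite support, then $\val(u_{m,n}-1)=q_{m-n+2\nu}$ for all large $n$ and every $m$.
\end{theorem}

\begin{proof}
Let $t_n=u_{0,n}+u_{0,n+1}$. By induction, every $u_{0,n}$ is a unit whose residue is transcendental over $\C$. We have $a_{0,n}=t_n/(1+u_{0,n}-t_n)$, and $1/c_{m,0}=-l/(2+l)$ with $l=u_{m,0}-1$. By (G2), the edge data are generic and admissible, with $p_m=q_m$.

By Theorem~\ref{thm:edge}, $c_{m,n+1}$ is a generic unit for large $m$. So $1-u_{m,n+1}$ is a unit, and $u_{m,n}+u_{m,n+1}$ has the valuation of $a_{m,n}$. Finally $u-1=-2/(1+c)$, and $\val(1+c)=\min(0,\val c)$ because $c$ is subtraction-free in the edge data. The last claim follows from Theorem~\ref{thm:explicit} and Corollary~\ref{cor:shift}.
\end{proof}

\section{Modified KdV and sine-Gordon equations}\label{sec:mkdv}

\subsection{Definitions}

Let $k\in\C$ with $k\ne0$ and $k^4\ne1$, and put $\kappa=(k^2-1)/(k^2+1)$. Every $\kappa\in\C\setminus\{0,\pm1\}$ arises in this way. The modified KdV equation of Levi and Yamilov \cite{LY}, in the form used in \cite{GTW}, is
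\begin{equation}\label{eq:mkdv}
(1-v\ha v)(k^2\hati v-\ti v)=(1-\ti v\hati v)(k^2v-\ha v).
\end{equation}
The sine-Gordon equation of \cite{HLPS}, studied in \cite{WGRT}, is
\begin{equation}\label{eq:sg}
y\,\hati y=\frac{\kappa+\ti y}{1+\kappa\ti y}\cdot\frac{\kappa+\ha y}{1+\kappa\ha y}.
\end{equation}

\begin{lemma}\label{lem:mkdv}
If $v$ solves \eqref{eq:mkdv}, then
\[
a=\frac{(k^2+1)(1-v\ha v)}{(kv+1)(k\ha v-1)},\qquad c=\frac{k-v}{kv-1}\cdot\frac{k+\ti v}{k\ti v+1}
\]
solve the edge system. With $\delta=(-1)^m$, the substitution $y=(1-\delta kv)/(1+\delta kv)$ transforms \eqref{eq:sg} into \eqref{eq:mkdv}, and
\begin{equation}\label{eq:sgstrip}
y+\ha y+\kappa(1+y\ha y)=\frac{4k^2\,(1-v\ha v)}{(k^2+1)(1+\delta kv)(1+\delta k\ha v)} .
\end{equation}
\end{lemma}

\begin{proof}
Expanding shows that \eqref{eq:mkdv} is equivalent to each of the equations
\begin{align}
(1-\ti v\hati v)(kv-1)(k+\ha v)&=(1-v\ha v)(k\hati v-1)(k+\ti v),\label{eq:m1}\\
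(k+\ti v)(k-\ha v)(kv+1)(k\hati v-1)&=(k-\ti v)(k+\ha v)(kv-1)(k\hati v+1).\label{eq:m2}
\end{align}
We have $1+a=\frac{(k-v)(k+\ha v)}{(kv+1)(k\ha v-1)}$. So \eqref{eq:m1} is the relation $\ti a(1+a)=ac$, and \eqref{eq:m2} is the relation $c\,\ha c=(1+a)(1+\ti a)$. Next, $(\kappa+y)/(1+\kappa y)=(k-\delta v)/(k+\delta v)$, which turns \eqref{eq:sg} into \eqref{eq:m2} for both parities of $m$. Equation \eqref{eq:sgstrip} follows by reducing to a common denominator.
\end{proof}

\subsection{Singularities}

In the next two theorems we suppose that $q_m\ge0$ for all $m$, we put $S=\sum_mq_m$, and we fix arbitrary signs $\iota_m=\pm1$.

\begin{theorem}\label{thm:mkdv}
Let $v$ solve \eqref{eq:mkdv}, where the elements $1-v_{0,n}v_{0,n+1}$ and $kv_{m,0}-\iota_m$ together are generic, with valuations $A_n$ and $q_m$. Then for every $n$ and all large $m$, the element $v_{m,n}$ is a generic unit and
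\[
\val(1-v_{m,n}v_{m,n+1})=(T^SA)_n .
\]
\end{theorem}

\begin{proof}
Choose $m_0$ with $q_m=0$ for $m\ge m_0$, and let $K_0=\C(\eps,v_{0,0},\dots,v_{m_0,0})$. The residue of $v_{m,0}$ is $\pm1/k$ or is transcendental over $\C$, so it differs from $\pm k$. Hence
\[
p_m=\val(kv_{m,0}-1)+\val(kv_{m+1,0}+1)\ge0,\qquad \sum_mp_m=S .
\]
For $m\ge m_0$, (G2) applies to $c_{m,0}$ as a function of $v_{m+1,0}$. On the vertical axis, each $v=v_{0,n}$ is a generic unit by induction. With $t=1-v\ha v$, we have
\[
a_{0,n}=\frac{(k^2+1)\,v\,t}{(kv+1)(k-v-kt)},
\]
so (G2) applies again. The edge data are therefore admissible, and $v_{m,n}\in E_m$ for $m\ge m_0$.

Fix $n$. By Theorem~\ref{thm:edge}, $c_{m,n}$ is a unit generic over $E_m$ for large $m$. If its first factor $(k-v_{m,n})/(kv_{m,n}-1)$ is a unit, then $v_{m+1,n}$ is a unit generic over $E_m$. If not, its second factor is not a unit either, so $v_{m+1,n}$ has residue $-k$ or $-1/k$. In both cases the first factor of $c_{m+1,n}$ is a unit. So $v_{m,n}$ is a generic unit for large $m$, and the same holds for $v_{m,n+1}$. Then $1-v_{m,n}v_{m,n+1}$ has the valuation of $a_{m,n}$, and Theorem~\ref{thm:edge} concludes the proof.
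\end{proof}

\begin{theorem}\label{thm:sg}
Let $y$ solve \eqref{eq:sg}, and put $\tau=y+\ha y+\kappa(1+y\ha y)$. Suppose that the elements $\tau_{0,n}$ and $y_{m,0}^{\,\iota_m}$ together are generic, with valuations $A_n$ and $q_m$. Then for every $n$ and all large $m$, we have $\val\tau_{m,n}=(T^SA)_n$.
\end{theorem}

\begin{proof}
Define $v$ as in Lemma~\ref{lem:mkdv}. We have $y_{m,0}^{\,\iota_m}=-l/(2+l)$ with $l=\iota_m\delta kv_{m,0}-1$. On the vertical axis, \eqref{eq:sgstrip} gives
\[
\tau=\frac{4k^2\,v\,t}{(k^2+1)(1+kv)(v+k-kt)},\qquad t=1-v\ha v .
\]
Applying (G2) to the inverse substitutions, inductively in $n$, shows that $v$ satisfies the hypotheses of Theorem~\ref{thm:mkdv} with the signs $(-1)^m\iota_m$. For large $m$, the denominators of \eqref{eq:sgstrip} are then units, and the claim follows.
\end{proof}

\section{The potential modified KdV equation}\label{sec:pmkdv}

\subsection{Definitions}

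Let $\kappa\in\C\setminus\{0,\pm1\}$. The potential modified KdV equation \cite{CNP} is
\begin{equation}\label{eq:pmkdv}
\hati w=w\,\frac{\kappa\ha w+\ti w}{\ha w+\kappa\ti w}.
\end{equation}

\begin{lemma}\label{lem:pmkdv}
If $w$ solves \eqref{eq:pmkdv} and $\rho=(\ha w+\kappa\ti w)/w$, then $x=\rho/\sqrt{\kappa^2-1}$ solves \eqref{eq:kdv}. The corresponding edge variables are
\[
a=\frac{\rho\,(w+\haha w)}{(\kappa^2-1)\,\ha w},\qquad c=\frac{\rho\,\ti\rho}{\kappa^2-1}.
\]
\end{lemma}

\begin{proof}
We have $\rho w=\ha w+\kappa\ti w$ and $\rho\hati w=\kappa\ha w+\ti w$. Therefore
\[
\frac{\kappa^2-1}\rho=\frac{\kappa\hati w-w}{\ha w}=\frac{\kappa w-\hati w}{\ti w}.
\]
Using the first expression at $(m+1,n)$ and the second at $(m,n+1)$ gives $(\kappa^2-1)(1/\ti\rho-1/\ha\rho)=\hati\rho-\rho$, which is \eqref{eq:kdv}. The first expression also gives $\ha\rho-(\kappa^2-1)/\rho=(w+\haha w)/\ha w$, and hence the formula for $a$.
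\end{proof}

\subsection{Singularities}

Here the $q_m$ may have either sign, so that lines of zeros and lines of poles are both allowed.

\begin{theorem}\label{thm:pmkdv}
Suppose that $q_0=q_1=0$. Let $w$ solve \eqref{eq:pmkdv}, where the elements $w_{0,n}+w_{0,n+2}$, $w_{m,0}$ and $w_{0,1}$ together are generic, with valuations $A_n$, $q_m$ and $0$. Then for every $n$ and all large $m$,
\[
\val(w_{m,n}+w_{m,n+2})=(T^SA)_n,\qquad\text{where } S=\sum_{m\ge1}|q_{m+1}-q_{m-1}| .
\]
\end{theorem}

\begin{proof}
Let $G_m$ be the field generated by the values on the vertical axis and by $w_{0,0},\dots,w_{m,0}$. It contains every $w_{m,n}$, and $w_{m+1,0}$ is generic over it. By (G1), there is no cancellation in the numerator or denominator of \eqref{eq:pmkdv} on the bottom row. By induction on $m$, we get $\val w_{m,1}=q_{m-1}$ and $\val\rho_{m,0}=\min(q_{m-1},q_{m+1})-q_m$. Hence
\[
p_m=(q_{m+1}-q_{m-1})_++(q_m-q_{m+2})_+\ge0,\qquad\sum_mp_m=S .
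\]
Take $m_0$ large and $K_0=\C(\eps,w_{0,1},w_{0,0},\dots,w_{m_0+1,0})$. For $m\ge m_0$, (G2) applies to $c_{m,0}$ as an affine function of $w_{m+2,0}$. On the vertical axis, let $t_n=w_{0,n}+w_{0,n+2}$. By induction, using $\rho\ha\rho=(\kappa^2-1)(1+a)$, the elements $\rho_{0,n}$ and $w_{0,n+1}$ are units of $K_0(t_0,\dots,t_{n-1})$. So $a_{0,n}$ is $t_n$ times a unit of this field, and the edge data are admissible.

It remains to see that $w_{m,n}$ and $\rho_{m,n}$ are units for large $m$. Suppose that $w_{m+1,n}$ is a unit generic over $G_m$ for large $m$, as is the case for $n=0$. The numerator and denominator of the fraction in \eqref{eq:pmkdv} then have the same valuation, so $w_{m+1,n+1}$ is a unit for large $m$. Once $w_{m,n}$ and $w_{m,n+1}$ are units, $\rho_{m,n}$ is a unit by (G1), and $w_{m+1,n+1}$ is generic over $G_m$ by (G2). This completes the induction on $n$. We conclude by Lemma~\ref{lem:pmkdv} and Theorem~\ref{thm:edge}.
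\end{proof}

\begin{remark}
If no two diagonals are at distance exactly $2$, then $S=2\sum_m|q_m|$, as observed in \cite{WGRT}. In general the effects of the diagonals do not add up. Two lines of zeros of weight $q$ at distance $2$ cause $2q$ steps, and not $4q$.
\end{remark}

\section{Equations of type Q}\label{sec:Q}

\subsection{Definitions}

We finally apply Theorem~\ref{thm:main} directly to the equations Q1, Q2, Q3 and Q4 of Adler, Bobenko and Suris \cite{ABS03}. Such an equation is written $Q(u,\ti u,\ha u,\hati u;\alpha,\beta)=0$. The polynomial $Q$ is affine in each of the four variables, and depends analytically on the parameters. We regard it as a multilinear form on four copies of $\mathbb P^1$. The first two facts below are from \cite{ABS03,ABS09}, the third is seen on the explicit list, and the last is the consequence of three-dimensional consistency found in \cite{BS,Nij}.
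\begin{itemize}
\item[(a)] Up to sign, $Q$ has the symmetries of the square, with $\alpha$ attached to the horizontal edges and $\beta$ to the vertical ones.
\item[(b)] The determinant of $Q$ as a bilinear form in $\ha u,\hati u$ is $\chi(\alpha,\beta)\,h(u,\ti u;\alpha)$. Here $\chi$ has a simple zero at $\alpha=\beta$, and $h$ is a symmetric biquadratic form with no factor depending on only one of its two variables.
\item[(c)] For $\alpha=\beta$, the polynomial $Q$ is a non-zero constant times $(u-\hati u)(\ti u-\ha u)$.
\item[(d)] Let $L(u,u';\alpha,\lambda)$ be the matrix of the M\"obius map $z\mapsto z'$ defined by $Q(u,u',z,z';\alpha,\lambda)=0$. Its entries are, up to sign, the coefficients of this polynomial in $z,z'$. On every quad of a solution, $L(\ti u,\hati u;\beta,\lambda)L(u,\ti u;\alpha,\lambda)$ is proportional to $L(\ha u,\hati u;\alpha,\lambda)L(u,\ha u;\beta,\lambda)$.
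\end{itemize}
We fix constant parameters $\alpha,\beta\in\C$ in general position, so that these facts hold at $\alpha$ and at $\beta$, and $\chi(\alpha,\beta)\chi(\beta,\alpha)\ne0$. Solutions take values in $\mathbb P^1(K)$, and these values have reductions in $\mathbb P^1(\Bbbk)$.

Following \cite{ABS09}, an edge is \emph{singular} if $h$ vanishes on the reductions of its endpoints, and \emph{regular} otherwise. Configurations of singular edges are studied in \cite{Atk}, and they play the role of the diagonals. By (a) and (b), we have the following property.
\begin{itemize}
\item[$(*)$] If $Q$, evaluated at the reductions of three vertices of a quad, vanishes identically in the fourth variable, then the two edges joining these three vertices are singular.
\end{itemize}

\begin{lemma}\label{lem:Q}
Consider a quad such that $u,\ha u\in\mathbb P^1(E)$ for a subfield $E$, and $\ti u$ is a unit generic over $E$. Then its right edge is regular. If its left edge is regular, then $\hati u$ is a unit generic over $E$.
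\end{lemma}

\begin{proof}
By (b), an edge is regular if one of its endpoints reduces to a point over the residue field of $E$, and the other to a transcendental point. So the bottom edge is regular. By $(*)$, the reduction of $\hati u$ is then determined from that of $\ti u$ by the bilinear form obtained by substituting the reductions of $u,\ha u$ in $Q$.

If the left edge is singular, this form has rank one. Then $\hati u$ reduces to a point over the residue field of $E$, and the right edge is regular.

If the left edge is regular, the form has rank two. Then $\hati u$ is a unit generic over $E$, and the top edge is regular. Suppose that the right edge is singular. The reduced form in $u,\ha u$ is then degenerate, and it vanishes at the reductions of $u,\ha u$. So it vanishes identically in one of these two variables when the other keeps its value. By $(*)$ the bottom or the top edge is singular, a contradiction.
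\end{proof}

\subsection{Singularities}

\begin{theorem}\label{thm:Q}
Let $u$ be a solution whose values on the axes are integral and algebraically independent over $\C$. Put $G_m=\C(\eps,u_{0,1},u_{0,0},\dots,u_{m,0})$ and $q_m=\val h(u_{m,0},u_{m+1,0};\alpha)$. Suppose that:
\begin{itemize}
\item $u_{0,0}$ and $u_{0,1}$ are units and together are generic;
\item $q_m>0$ for finitely many $m$, and never for two consecutive ones;
\item if $q_m=0$, then $u_{m+1,0}$ is a unit generic over $G_m$;
\item the elements $t_n=u_{0,n+2}-u_{0,n}$ have valuations $A_n$ and are generic over $\bigcup_mG_m$.
\end{itemize}
Then for every $n$ and all large $m$, we have $\val(u_{m,n+2}-u_{m,n})=(T^SA)_n$, where $S=\sum_mq_m$.
\end{theorem}

\begin{proof}
Consider the matrices over $K[[\mu]]$
\[
V_{m,n}=L(u_{m,n},u_{m,n+1};\beta,\beta+\mu),\qquad H_{m,n}=L(u_{m,n},u_{m+1,n};\alpha,\beta+\mu).
\]
By algebraic independence, $h$ is non-zero in $K$ on every edge. Taking determinants shows that the proportionality factor in (d) lies in $K[[\mu]]^\times$. If a vertical edge is regular and has integral endpoints, then $V_{m,n}$ is elementary by (b). By (c), $V_{m,n}(0)$ has image spanned by $(u_{m,n},1)^{\mathsf T}$ and kernel spanned by $(u_{m,n+1},1)^{\mathsf T}$. For two consecutive edges of this kind, the weight is therefore $\val(u_{m,n+2}-u_{m,n})$.

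By induction, any two consecutive values on the vertical axis are units and together are generic. So the edges of this axis are regular, and $(V_{0,n})_n$ is a frame of a line $\ell$ with weights $A$. Choose $m_0$ with $q_m=0$ for $m\ge m_0$. The line $\ell$ is generic over $K_0=G_{m_0}$, with $\eta_n=(u_{0,n},1)^{\mathsf T}$ and $\eta'_n=\be_1$.

Let $M_m=H_{m-1,0}\cdots H_{0,0}$ and $\zeta=(u_{0,1},1)^{\mathsf T}$. By (b), $\det M_{m_0}\in\eps^S\Lambda^\times$. We claim that $M_m(0)\zeta$ is a primitive vector representing $u_{m,1}$ for every $m$. By $(*)$, the passage from $m$ to $m+1$ can only fail if the bottom and left edges of the quad at $(m,0)$ are both singular. If the bottom edge is singular, then $m=0$ or $q_{m-1}=0$. The left edge is regular in the first case as shown above, and in the second case by Lemma~\ref{lem:Q}. This proves the claim. By Theorem~\ref{thm:main}, $M_{m_0}\ell$ has weights $T^SA$. So does $M_m\ell$ for $m\ge m_0$, since the later factors lie in $\GL_2(\Lambda)$.

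Let $E_m=G_m(t_0,t_1,\dots)$, which contains every $u_{m,n}$. By (G1), $u_{m+1,0}$ is generic over $E_m$ for $m\ge m_0$. Lemma~\ref{lem:Q} and induction on $n$ show that, for large $m$, $u_{m+1,n}$ is a unit generic over $E_m$ and the vertical edge above it is regular. So for large $m$ the matrices $V_{m,0},\dots,V_{m,n+1}$ are elementary. By (d) they form a frame of $M_m\ell$, exactly as in the proof of Theorem~\ref{thm:edge}. Its $n$-th weight is $\val(u_{m,n+2}-u_{m,n})$.
\end{proof}

\begin{remark}
The simplest equation of type Q prescribes the cross-ratio of every quad, and has $h=(u-\ti u)^2$. A taishi is then a fold $u=\haha u$ of the map along a row. Two horizontal neighbors at distance of order $\eps^q$ act on the folds as $T^{2q}$.
\end{remark}

\begin{thebibliography}{URGWS21}

\bibitem[ABS03]{ABS03} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris. Classification of integrable equations on quad-graphs. The consistency approach. \emph{Comm. Math. Phys.} 233 (2003), 513--543.

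\bibitem[ABS09]{ABS09} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris. Discrete nonlinear hyperbolic equations. Classification of integrable cases. \emph{Funct. Anal. Appl.} 43 (2009), 3--17.

\bibitem[Atk11]{Atk} J.~Atkinson. Singularities of type-Q ABS equations. \emph{SIGMA} 7 (2011), 073.

\bibitem[BS02]{BS} A.~I. Bobenko and Yu.~B. Suris. Integrable systems on quad-graphs. \emph{Int. Math. Res. Not.} (2002), 573--611.

\bibitem[CNP91]{CNP} H.~W. Capel, F.~W. Nijhoff and V.~G. Papageorgiou. Complete integrability of Lagrangian mappings and lattices of KdV type. \emph{Phys. Lett. A} 155 (1991), 377--387.

\bibitem[GRP91]{GRP} B.~Grammaticos, A.~Ramani and V.~Papageorgiou. Do integrable mappings have the Painlev\'e property? \emph{Phys. Rev. Lett.} 67 (1991), 1825--1828.

\bibitem[GRSW11]{GRSW} B.~Grammaticos, A.~Ramani, C.~Scimiterna and R.~Willox. Miura transformations and the various guises of integrable lattice equations. \emph{J. Phys. A} 44 (2011), 152004.

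\bibitem[GTW22]{GTW} B.~Grammaticos, T.~Tamizhmani and R.~Willox. On the singularity structure of a discrete modified-Korteweg-deVries equation. \emph{J. Phys. A} 55 (2022), 265203.

\bibitem[HLPS08]{HLPS} R.~Hern\'andez Heredero, D.~Levi, M.~Petrera and C.~Scimiterna. Multiscale expansion on the lattice and integrability of partial difference equations. \emph{J. Phys. A} 41 (2008), 315208.

\bibitem[Hir77]{Hir} R.~Hirota. Nonlinear partial difference equations I. A difference analogue of the Korteweg-de Vries equation. \emph{J. Phys. Soc. Japan} 43 (1977), 1424--1433.

\bibitem[Kan13]{Kan} M.~Kanki. Studies on the discrete integrable equations over finite fields. arXiv:1306.0962.

\bibitem[KT20]{KT} K.~Kobayashi and S.~Tsujimoto. The ultradiscrete Toda lattice and the Smith normal form of bidiagonal matrices. arXiv:2012.13068.

\bibitem[LY09]{LY} D.~Levi and R.~I. Yamilov. On a nonlinear integrable difference equation on the square. \emph{Ufimsk. Mat. Zh.} 1 (2009), 101--105.

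\bibitem[Mat99]{Mat} S.~Matsutani. $p$-adic difference-difference Lotka-Volterra equation and ultra-discrete limit. arXiv:solv-int/9906011.

\bibitem[Nij02]{Nij} F.~W. Nijhoff. Lax pair for the Adler (lattice Krichever-Novikov) system. \emph{Phys. Lett. A} 297 (2002), 49--58.

\bibitem[PTV06]{PTV} V.~G. Papageorgiou, A.~G. Tongas and A.~P. Veselov. Yang-Baxter maps and symmetries of integrable equations on quad-graphs. \emph{J. Math. Phys.} 47 (2006), 083502.

\bibitem[Ser80]{Ser} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Sti94]{Sti} T.~J. Stieltjes. Recherches sur les fractions continues. \emph{Ann. Fac. Sci. Toulouse} 8 (1894), J1--J122.

\bibitem[TM97]{TM} D.~Takahashi and J.~Matsukidaira. Box and ball system with a carrier and ultradiscrete modified KdV equation. \emph{J. Phys. A} 30 (1997), L733--L739.

\bibitem[TS90]{TS} D.~Takahashi and J.~Satsuma. A soliton cellular automaton. \emph{J. Phys. Soc. Japan} 59 (1990), 3514--3519.

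\bibitem[TTMS96]{TTMS} T.~Tokihiro, D.~Takahashi, J.~Matsukidaira and J.~Satsuma. From soliton equations to integrable cellular automata through a limiting procedure. \emph{Phys. Rev. Lett.} 76 (1996), 3247--3250.

\bibitem[URGWS21]{URGWS} D.~Um, A.~Ramani, B.~Grammaticos, R.~Willox and J.~Satsuma. On the singularities of the discrete Korteweg-deVries equation. \emph{J. Phys. A} 54 (2021), 095201.

\bibitem[UWGR20]{UWGR} D.~Um, R.~Willox, B.~Grammaticos and A.~Ramani. On the singularity structure of the discrete KdV equation. \emph{J. Phys. A} 53 (2020), 114001.

\bibitem[WGRT26]{WGRT} R.~Willox, B.~Grammaticos, A.~Ramani and T.~Tamizhmani. Singularity interactions for lattice equations: introducing the taishi. arXiv:2607.15670.

\end{thebibliography}

\end{document}
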